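\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\p}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\Lc}{\mathcal L}
\newcommand{\coL}{\mathfrak L}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Fc}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\RG}{R\Gamma}
\newcommand{\w}{\wedge}
\newcommand{\sm}{\setminus}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\gr}{gr}
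\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}

\title[The cycle complex over $M_{0,n}$]{The cycle complex over $M_{0,n}$: multiple zeta value cycles with exact relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Soud\`eres attached to each Lyndon word two cycles over $\p^1\sm\{0,1,\infty\}$ with decomposable boundary. They extend equidimensionally to $\A^1$, one with empty fiber at $0$ and the other with empty fiber at $1$. We prove a statement of this kind for multiple polylogarithms in any number of variables, with a single cycle for each element of the motivic Lie coalgebra of $M_{0,n}$. Every linear relation in this coalgebra holds as an identity of cycles. In weight at least $2$ the cycles extend equidimensionally across the divisors where the first $k$ variables tend to $0$ or the last $k$ tend to $1$. Their fibers there are empty whenever the motivic specialization vanishes.

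We also determine when such cycles extend to the whole of Brown's dihedral space $M_{0,n}^\delta$: this is possible if and only if $n\le5$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection*{General goals}
Our aim is to represent multiple polylogarithms by algebraic cycles which can be specialized to the boundary, and which satisfy as cycles the relations satisfied by the corresponding motives.

Let $X=M_{0,n}$, $n\ge4$, and let $\N_X$ be the algebra of cubical cycles equidimensional over $X$. Its bar construction gives the Lie coalgebra $(\coL_X,\delta)$ of mixed Tate motives over $X$. This coalgebra contains the motivic multiple polylogarithms in $n-3$ variables, taken modulo products. A \emph{minimal family} is a linear map $f\mapsto\Lc_f$ from $\coL_X$ to the cycles of degree $1$ such that
\begin{equation}\label{ED}
\partial\Lc_f=\sum\Lc_{f'}\Lc_{f''}\qquad\text{whenever}\qquad\delta f=\sum f'\w f'',
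\end{equation}
and such that the class determined by $\Lc_f$ in the bar construction is $f$.

Minimal families exist for formal reasons, since they are the $1$-minimal models of $\N_X$. The formal argument says nothing about the boundary of $X$, which is where multiple zeta values appear. We ask across which boundary divisors the cycles can be made equidimensional.

\subsection{Multiple polylogarithms and algebraic cycles}
Bloch and Kriz \cite{BK} found cycles for the classical polylogarithms. Gangl, Goncharov and Levin \cite{GGL} and Furusho and Jafari \cite{FJ} treated multiple polylogarithms with generic arguments. Jafari \cite{Ja} obtained elements of the Bloch--Kriz Hopf algebra for all multiple zeta values. These constructions take place over a field.

Soud\`eres works over the base $M_{0,4}=\p^1\sm\{0,1,\infty\}$. His main theorem \cite[Theorem 5.8]{So1} gives cycles $\Lc^0_W$ and $\Lc^1_W$ for each Lyndon word $W$ of length at least $2$. They solve a differential system dual to Ihara's action, they extend equidimensionally to $\A^1$, and $\Lc^\varepsilon_W$ has empty fiber at $\varepsilon$. In \cite{So2} he shows that each family gives a basis of $\coL_X$ modulo constants.

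These cycles do not form a minimal family, and relations between multiple zeta values do not hold between them. For instance $\zeta(2)$ vanishes in $\coL_\Q$, whereas the fiber of $\Lc^0_{01}$ at $1$ is a nonzero cycle.

\subsection{Algebraic cycles over $M_{0,n}$}
Place the marked points $0,t_1,\dots,t_{n-3},1,\infty$ on the sides $12,23,\dots,n1$ of a polygon with vertices $1,\dots,n$. Each chord $c$ defines a boundary divisor $D_c$. Adding all of them to $X$ gives Brown's affine variety $M^\delta_{0,n}$ \cite{Br1}. For a set $\Cc$ of chords, put
\[
Y_\Cc=M^\delta_{0,n}\sm\bigcup_{c\notin\Cc}D_c .
\]
Let $\Fc$ be the set of chords having $1$ or $n$ as an endpoint. Its $2(n-3)$ divisors correspond to the limits $t_1,\dots,t_k\to0$ and $t_k,\dots,t_{n-3}\to1$. For $n=4$ we have $Y_\Fc=M^\delta_{0,4}=\A^1$. Thus both $Y_\Fc$ and $M^\delta_{0,n}$ generalize the affine line of \cite{So1}.

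\subsection{Strategy and main results}
The main result is Theorem \ref{main}.

\begin{thma}
Let $n\ge4$, and let $\Cc$ be one of the following:
\begin{itemize}
\item[(a)] the set $\Fc$;
\item[(b)] any set of pairwise non-crossing chords;
\item[(c)] the set of all chords, if $n\le5$.
\end{itemize}
There is a minimal family over $M_{0,n}$ such that, for every $f$ of weight at least $2$, the cycle $\Lc_f$ extends equidimensionally to $Y_\Cc$. For $c\in\Cc$, its restriction to $D_c$ depends only on the specialization $\spe_cf$, and its fibers over $D_c$ are empty if $\spe_cf=0$.
\end{thma}

For $n=4$ this implies the theorem of Soud\`eres, with the additional property that all linear relations between motivic multiple zeta values modulo products hold between the cycles (Corollary \ref{mzv}). For $n=5$ it gives cycles on $M^\delta_{0,5}$ for which, for example, the five-term relation is an identity.

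As the ordering of the marked points varies, the open sets in (b) cover $\overline M_{0,n}$, so there is no local obstruction to extension. There is a global one, and the range in (c) is optimal (Theorem \ref{neg}).

\begin{thma}
For $n\ge6$, no minimal family has all its cycles of weights $2$ and $3$ equidimensional over $M^\delta_{0,n}$.
\end{thma}

The induction in \cite{So1} contracts $\A^1$ onto a point, and therefore controls one fiber at a time. We replace the contraction by two arguments. The first identifies the cohomology of equidimensional cycles that are empty over a divisor with relative motivic cohomology. This solves \eqref{ED} for each divisor separately. The second sorts the components of a cycle by the set of divisors they meet, and produces one solution which suits all divisors at once. The choice of $\Cc$ matters in this second step. Unlike those of \cite{So1}, our cycles are not given by closed formulas.

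The sections are arranged in the following way.
\begin{itemize}
\item Section \ref{sec:complex} introduces the cycle complex and the specialization maps.
\item Section \ref{sec:low} studies low weights and obtains the obstruction for $n\ge6$.
\item Section \ref{sec:comb} computes relative cohomology by means of chord diagrams.
\item Section \ref{sec:cons} constructs the cycles and applies them to multiple zeta values.
\item Section \ref{sec:end} indicates what remains open.
\end{itemize}

\section{The cycle complex over $M_{0,n}$}\label{sec:complex}
\subsection{Commutative differential graded algebras}
All cdga's are over $\Q$ and are graded by a weight $p\ge0$, with $\Q$ in weight $0$. Lie coalgebras have weights $\ge1$. For a Lie coalgebra $(V,\delta)$, let $\Lambda V$ be the exterior algebra on $V$ placed in degree $1$, with differential $\delta$.

For a cohomologically connected cdga $A$, let $\coL(A)$ be the Lie coalgebra of indecomposables in $H^0$ of its bar construction. We use the following standard facts (\cite[\S2]{BK}, \cite[Part IV]{KM}).
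\begin{itemize}
\item The functor $\coL$ inverts quasi-isomorphisms and takes tensor products to direct sums. The kernel of $\delta$ on $\coL(A)$ is $H^1(A)$.
\item One has $\coL(\Lambda V)=V$. Thus a morphism $Z:\Lambda V\to A$ induces $Z_*:V\to\coL(A)$.
\item There is a $1$-minimal model $\varphi:\Lambda\coL(A)\to A$, and every such $Z$ is homotopic to $\varphi\circ\Lambda Z_*$.
\end{itemize}

\begin{lem}\label{formal}
Let $Z:\Lambda V\to A$ be a morphism.
\begin{enumerate}
\item Suppose that $V=\coL(A)_{<p}$ and that $Z_*$ is the inclusion. Then $Z$ extends to $\coL(A)_{\le p}$ with the same property. This property is not affected by adding boundaries to $Z$ in weight $p$.
\item Let $K\subset V$ be a coideal with $Z(K)=0$, and let $\delta f\in K\w V$. Then $Z(f)$ is closed, and its class in $H^1(A)$ is $Z_*f$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $Z$ is homotopic to the restriction of $\varphi$, the element $Z(\delta f)$ is a boundary for $f$ of weight $p$. Choose a primitive $Z(f)$, linearly in $f$. Then $Z_*f-f$ is killed by $\delta$, so it lies in $H^1(A)$. Adding a closed element $\eta(f)$ to $Z(f)$ adds its class to $Z_*f$. This follows by factoring through the diagonal map $\coL(A)_{\le p}\to\coL(A)_{\le p}\oplus\coL(A)_p$, where the second summand has zero cobracket. Both assertions follow.

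(2) The map $Z$ factors through $\Lambda(V/K)$, in which $f$ is closed.
\end{proof}

\subsection{The cycle complex and motivic cohomology}
Varieties are defined over $\Q$. Put $\square=\p^1\sm\{1\}$, with faces $0$ and $\infty$. Let $Y$ be smooth and irreducible, and let $B\subset Y$ be closed.

\begin{defn}
A closed subset $W\subset Y\times\square^m$ is \emph{good} in weight $p\geq1$ if it has no point over $B$ and if, for every face $F$ (including $\square^m$), the fibers of $W\cap(Y\times F)\to Y$ have dimension at most $\dim F-p$. A negative bound means that they are empty. Let $\N^i_{Y|B}(p)$ be the alternating part of the $\Q$-span of the good subvarieties of codimension $p$ in $Y\times\square^{2p-i}$.
\end{defn}

For $B=\emptyset$ we obtain, after adding $\Q$ in weight $0$, the cdga of equidimensional cycles of \cite[\S5.1]{So1}. We denote it by $\N_Y$. It is contravariant in $Y$, and restriction to a dense open subset is injective. We regard this restriction as an inclusion. Note that $\N^i_Y(p)=0$ for $i>p$.

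Let $\RG(S,p)$ be a functorial complex computing the motivic cohomology $H^i(S,p)$ with coefficients in $\Q(p)$. For singular $S$ we mean the weight $p$ summand of rational homotopy $K$-theory $KH$ \cite{Ci,CD}. It is homotopy invariant and satisfies Mayer--Vietoris for closed covers. Relative cohomology is written $\RG(S,B,p)$.

\begin{prop}\label{moving}
Let $Y$ be smooth and affine, and let $B$ be a strict normal crossing divisor, possibly empty. There is a zigzag of quasi-isomorphisms, natural in $(Y,B)$,
\[
\N_{Y|B}(p)\simeq\tau_{\le p}\RG(Y,B,p).
\]
For $B=\emptyset$ it is induced by the usual identification of higher Chow groups with motivic cohomology.
\end{prop}

The proof is given in Section \ref{sec:equi}, which does not depend on the intervening material.

\subsection{Dihedral coordinates and mixed Tate motives}
From now on $X=M_{0,n}$. We recall some facts from \cite[\S2]{Br1}. The $D_c$ form a strict normal crossing divisor in the smooth affine variety $M^\delta_{0,n}$. Each $D_c$ is the divisor of a function $u_c$, and the $u_c$ form a basis of $\mathcal O(X)^\times/\Q^\times$. If $c$ and $e$ cross, then $u_e=1$ on $D_c$. If the vertices are divided into four consecutive nonempty arcs $A_1,\dots,A_4$, there is a cross-ratio $z$ with
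\begin{equation}\label{ueq}
z=\prod_{a\in A_1,\,a'\in A_3}u_{aa'},\qquad 1-z=\prod_{b\in A_2,\,b'\in A_4}u_{bb'}.
\end{equation}

Let $Y=Y_\Cc$. For $I\subset\Cc$ put $D_I=Y\cap\bigcap_{c\in I}D_c$; when $Y$ is fixed, $D_c$ means $D_{\{c\}}$. The variety $D_I$ is empty unless $I$ is non-crossing. In that case $I$ cuts the polygon into cells. The open stratum $D_I^\circ$ is the product of the moduli spaces of the cells, and the $u_e$ with $e$ inside a cell restrict to their dihedral coordinates.

A product $X'$ of spaces $M_{0,m}$ is the complement of a hyperplane arrangement, so its motive is mixed Tate. Hence monomials in the classes $[u_c]$ which give a basis of de Rham cohomology also give a basis of $H^*(X',*)$ over $H^*(\Q,*)$. By Borel's theorem \cite{Bo}, $H^i(\Q,p)=0$ for $p\ge1$, $i\ne1$, and $H^1(\Q,2)=0$. Therefore, for $p\ge1$,
\begin{equation}\label{range}
H^i(X',p)=0\ \text{ unless }1\le i\le p,\qquad H^1(X',p)=H^1(\Q,p)\ \text{ if }p\ge2.
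\end{equation}
The open strata have no cohomology in negative degree, so the Gysin sequences show that
\begin{equation}\label{inj1}
H^i(D_I,p)\longrightarrow H^i(D_I^\circ,p)\quad\text{is injective for }i\le1.
\end{equation}

By Proposition \ref{moving}, $\N_{X'}$ computes the motivic cohomology of $X'$. Put $\coL_{X'}=\coL(\N_{X'})$. This is the Lie coalgebra of mixed Tate motives over $X'$ (Remark \ref{qf}). In weight $1$, $\coL_X$ has a basis consisting of the $\log u_c$ and the $\log q$, $q$ prime. Let $L_c\in\N^1_X(1)$ be the alternating graph of $u_c$.

\begin{defn}
A \emph{minimal family} is a morphism $\Lc:\Lambda\coL_X\to\N_X$ with $\Lc_*=\mathrm{id}$. We write $\Lc_f$ or $\Lc(f)$.
\end{defn}

Suppose that $\Cc$ is non-crossing and $c\in\Cc$. The chord $c$ separates the marked points into two groups. For each group, forget all its points but one. The product of these two forgetful maps is a retraction $\varpi_c:Y\to D_c$, which maps $D_e$ into $D_e$ for all $e\in\Cc$. The residue along $D_c$ then has the section $\alpha\mapsto[u_c]\varpi_c^*\alpha$, and so
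\begin{equation}\label{gysin}
H^*(Y\sm D_c,*)=H^*(Y,*)\oplus[u_c]\,\varpi_c^*H^*(D_c,*).
\end{equation}

\subsection{Specialization}
Let $\J_c\subset\N_X$ be the differential ideal of cycles whose closure has no point over the generic point of $D_c$. If an equidimensional subvariety over $Y_\Cc$ has a point over $D_c$, then its intersection with $u_c=0$ dominates $D_c$, for dimension reasons. So for $c\in\Cc$ we have
\[
\N_Y\cap\J_c=\N_{Y|D_c}.
\]
Since $L_c$ is equidimensional over $Y\sm D_c$, we also have
\begin{equation}\label{absorb}
L_c\cdot\N_{Y|D_c}\subset\N_{Y|D_c}.
\end{equation}
This observation is used in \cite{So1}. The next lemma is a converse.

In the rest of this subsection, $Y=Y_{\{c\}}$ and $D=D_c^\circ$. For $\lambda\in\N^1_X(1)$, let $\ord_c\lambda$ be the order along $D$ of its class in $\mathcal O(X)^\times\otimes\Q$.

\begin{lem}\label{forced}
Let $\lambda\in\N^1_X(1)$ with $\ord_c\lambda\ne0$. Suppose either that $\mu\in\N_Y$, or that $\mu\in\N^1_X(1)$ and $\ord_c\mu=0$. If $\lambda\mu\in\N_Y$, then $\mu\in\J_c$.
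\end{lem}
\begin{proof}
Extend $\ord_c$ to a valuation $\val$ of an algebraic closure $k$ of $\Q(X)$. Let $\J\subset\N_k$ be the ideal of cycles whose closure over the valuation ring has empty special fiber. By faithful flatness, its preimage in $\N_X$ is $\J_c$.

For an admissible subvariety $V\subset\square^m_k$, put
\[
\res V=\sum_i(-1)^{i-1}\val(a_i)\,V^{(i)}.
\]
The sum runs over the coordinates which take a constant value $a_i$ on $V$, and $V^{(i)}$ is obtained by omitting that coordinate. This defines an odd derivation of the algebra $\N_k$. It equals $\ord_c$ on $\N^1_X(1)$, because the class of a closed point is its norm.

We claim that $\res\N_Y\subset\J$. Suppose that $\val(a_i)\ne0$ and that the closure of $V^{(i)}$ has nonempty special fiber. Then the special fiber of the closure of $V$ has dimension $\dim V$ and lies in a proper face. So $V$ is not a geometric component of a cycle in $\N_Y$, which proves the claim.

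It follows that $(\ord_c\lambda)\mu=\res(\lambda\mu)+\lambda\res\mu$ lies in $\J$.
\end{proof}

Consider the sub-cdga $\mathcal A_c=\N_Y+L_c\N_Y$ of $\N_X$. Let $\ell$ be a closed generator of degree $1$ and weight $1$. If $a+L_cb=0$, then $b\in\J_c$ by Lemma \ref{forced}, and hence $a\in\J_c$. So there is a well-defined morphism
\[
\rho_c:\mathcal A_c\longrightarrow\Lambda(\ell)\otimes\N_D,\qquad a+L_cb\longmapsto a|_D+\ell\,b|_D .
\]

\begin{lem}
The inclusion $\mathcal A_c\subset\N_X$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
By \eqref{absorb} and Lemma \ref{forced}, multiplication by $L_c$ identifies $\N_Y/\N_{Y|D}$ with $\mathcal A_c/\N_Y$. Since $D$ is a retract of $Y$, Proposition \ref{moving} shows that $\varpi_c^*:\N_D\to\N_Y/\N_{Y|D}$ is a quasi-isomorphism. Thus $\N_Y\oplus L_c\varpi_c^*\N_D\to\mathcal A_c$ is a quasi-isomorphism. Now apply \eqref{gysin}.
\end{proof}

Consequently $\rho_c$ induces a morphism of Lie coalgebras
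\[
(\ord_c,\spe_c):\coL_X\longrightarrow\Q\ell\oplus\coL_D .
\]
The \emph{specialization} $\spe_c$ is the regularized restriction to $D$, in which $\log u_c$ is set to zero (compare \cite{Le2}). It is surjective, with section $\varpi_c^*$.

Let $K_c$ be the coideal $\ker(\ord_c,\spe_c)$. In weight $1$ it is spanned by the $\log u_e$ with $e$ crossing $c$. Let $N_cf$ be the contraction of $\delta f$ with $\ord_c$. As $\ell$ occurs in no cobracket of $\Q\ell\oplus\coL_D$, we have
\begin{equation}\label{NK}
N_cf\in K_c\qquad\text{for all }f\in\coL_X .
\end{equation}

\section{Low weight examples and an obstruction}\label{sec:low}
\subsection{The dilogarithm in one variable}
The polylogarithm cycles \cite{BK}, \cite[\S3]{So1} define elements of $\coL_{M_{0,4}}$ with
\[
\delta Li_2(x)=\log x\w\log(1-x),\qquad\delta Li_3(x)=\log x\w Li_2(x).
\]
Since $H^1(X,2)=0$, the cobracket is injective in weight $2$, for every $n$. In particular $Li_2(1-x)=-Li_2(x)$.

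Suppose that a minimal family extends to $\A^1$ in weights $2$ and $3$. Apply Lemma \ref{forced} to the boundaries of the cycles for $Li_3(x)$ and $Li_3(1-x)$. It shows that the cycle for $Li_2(x)$ must be empty over both $0$ and $1$. Each of the two dilogarithm cycles of \cite{So1} is empty over only one of these points.

\begin{rem}
No minimal family extends to $\p^1$ in weight $2$. Put $\lambda=\Lc(\log x)$ and $\mu=\Lc(\log(1-x))$. Lemma \ref{forced} at the three punctures would give $\mu\in\J_0$, $\lambda\in\J_1$ and $\lambda-\mu\in\J_\infty$. The part of $\lambda$ formed by the components with a point over $\infty$ is then also a part of $\mu$. Its orders at $0,1,\infty$ are therefore $0,0,-1$, which is impossible.
\end{rem}

\subsection{The obstruction for $n\ge6$}
For a vertex $v$, let $e(v)$ be the chord joining its two neighbors.

\begin{thm}\label{neg}
Let $n\ge6$. There is no minimal family whose cycles of weights $2$ and $3$ extend equidimensionally to $Y_{\{e(v)\}}$ for every vertex $v$. In particular, there is none for which they extend to $M^\delta_{0,n}$.
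\end{thm}

Let $E=\Q^n$ have basis $x_1,\dots,x_n$. Put $x_A=\sum_{a\in A}x_a$, $\one=x_1+\dots+x_n$ and $\bar E=E/\Q\one$. Embed $\Lambda^4E$ in $\Lambda^2\coL_X$ by
\[
x_a\w x_b\w x_c\w x_d\longmapsto\log u_{ac}\w\log u_{bd}\qquad(a,b,c,d\text{ in cyclic order}).
\]
For the cross-ratio \eqref{ueq} we get
\[
\delta Li_2(z)=x_{A_1}\w x_{A_2}\w x_{A_3}\w x_{A_4}=\one\w x_{A_2}\w x_{A_3}\w x_{A_4}.
\]
The elements with $A_2=\{v\}$ span $\one\w x_v\w\Lambda^2E$. Indeed, $x_{A_3}\w x_{A_4}=x_{A_3}\w x_{A_3\cup A_4}$, and the vectors $x_{v+1}+\dots+x_{v+j}$, $1\le j\le n-2$, form a basis of $E$ modulo $\one$ and $x_v$. Hence all the $\delta Li_2(z)$ span $\one\w\Lambda^3E$.

The relations among the $2$-forms $d\log u_c\w d\log u_e$ are spanned by the relations $d\log z\w d\log(1-z)=0$ (Arnold's theorem; see \cite[\S6]{Br1}). So the space of logarithmic $2$-forms on $X$ is
\begin{equation}\label{forms}
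\Lambda^4\bar E\ \oplus\ \langle\text{pairs of non-crossing chords}\rangle .
\end{equation}

\begin{lem}\label{kappa}
There is a linear map $\kappa:\N^2_X(2)\to\Lambda^4\bar E$ with the following properties.
\begin{enumerate}
\item It vanishes on boundaries.
\item For any minimal family $\Lc$, the map $\kappa\circ\Lc:\Lambda^4E\to\Lambda^4\bar E$ is the projection.
\item It sends $\J_{e(v)}$ into $x_v\w\Lambda^3\bar E$.
\end{enumerate}
\end{lem}
\begin{proof}
Over an algebraic closure of $\Q(X)$, an element $P\in\N^2_X(2)$ is a zero-cycle $\sum m_j(a_j,b_j)$. Put $\omega(P)=\sum m_j\,d\log a_j\w d\log b_j$. This map factors through $K_2$, so it kills boundaries. Every $P$ is closed, and $H^2(X,2)$ is spanned by symbols of units. So $\omega(P)$ lies in \eqref{forms}. Let $\kappa(P)$ be its first component. Then (1) and (2) are clear.

Let $e=e(v)$ and $P\in\J_e$. For each $j$, one of $a_j,b_j$ reduces to $1$ for the valuation $\val$. If $a=1+\pi g$ with $\pi$ a uniformizer, then $da=\pi(dg+g\,d\log\pi)$. Finite extensions of discrete valuation rings in characteristic zero are logarithmically \'etale. It follows that $\omega(P)$ vanishes along $D_e^\circ$ as a section of $\Omega^2(\log D_e)$.

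Now set $d\log u_e=0$ to obtain a form on $D^\circ_e=M_{0,n-1}$. This operation kills the forms of $e$ and of the chords through $v$, and keeps the others. It respects the decomposition \eqref{forms}, and on the first summand it is $\Lambda^4\bar E\to\Lambda^4(\bar E/\Q x_v)$. This proves (3).
\end{proof}

Call a linear map $\phi:\Lambda^kE\to\N^i_X(2)$ \emph{adapted} if $\phi(x_v\w\Lambda^{k-1}E)\subset\J_{e(v)}$ for all $v$.

\begin{lem}\label{koszul}
Let $k\ge1$. If $\phi$ is adapted and $\phi(\one\w-)=0$, then $\phi=\phi'(\one\w-)$ for an adapted map $\phi'$ on $\Lambda^{k+1}E$.
\end{lem}
\begin{proof}
Sort the components of a cycle by the set $J$ of vertices $v$ for which they are empty over the generic point of $D_{e(v)}$. This gives a decomposition $\phi=\sum_J\phi_J$. The map $\phi$ is adapted if and only if each $\phi_J$ factors through the quotient $\Lambda^k\Q^J$. In particular $\phi_\emptyset=0$. For $J\ne\emptyset$ the complex $(\Lambda^\bullet\Q^J,\one\w-)$ is exact, which provides $\phi'_J$.
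\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Suppose that $\Lc$ is such a family. If $A_2=\{v\}$, then $z$ vanishes on $D_{e(v)}$. Apply Lemma \ref{forced} to the boundaries of $\Lc(Li_2(z))$ and $\Lc(Li_3(z))$. It gives
\[
\Lc(\log(1-z))\in\J_{e(v)},\qquad\Lc(Li_2(z))\in\J_{e(v)} .
\]
Taking $A_4=\{d\}$ gives $1-z=u_{vd}$. So the first inclusion shows that the restriction $R$ of $\Lc$ to $\Lambda^4E$ is adapted. The second shows that the map
\[
Z:\Lambda^3E\to\N^1_X(2),\qquad Z(\xi)=\Lc\big(\delta^{-1}(\one\w\xi)\big),
\]
is adapted. We have $Z(\one\w-)=0$ and $\partial Z=R(\one\w-)$.

By Lemma \ref{koszul}, $Z=Z'(\one\w-)$ with $Z'$ adapted. Then $R-\partial Z'$ is adapted and vanishes on $\one\w\Lambda^3E$. By the same lemma,
\[
R-\partial Z'=P(\one\w-)
\]
for an adapted map $P:\Lambda^5E\to\N^2_X(2)$.

By Lemma \ref{kappa}(3), $\kappa P(x_{v_1}\w\dots\w x_{v_5})\in\Lambda^4\bar E$ is divisible by each of $x_{v_1},\dots,x_{v_5}$. As $n\ge6$, these five vectors are independent in $\bar E$. Hence $\kappa P=0$, and therefore $\kappa R=0$. This contradicts Lemma \ref{kappa}(2).
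\end{proof}

\section{Combinatorial settings}\label{sec:comb}
\subsection{Chord diagrams}
A set $G$ of chords is a \emph{gravity diagram} if it contains no two chords $ac$, $bd$ with $a<b<c<d$ such that $c=b+1$ or $bc\in G$. Alm and Petersen \cite[\S2]{AP} prove that the corresponding monomials in the $d\log u_c$ form a basis of the cohomology of $M_{0,n}$. Hence the classes $u_G=\prod_{c\in G}[u_c]$ form a basis of $H^*(X,*)$ over $H^*(\Q,*)$.

A chord is \emph{isolated} in $G$ if it belongs to $G$ and crosses no chord of $G$. We call $G$ \emph{reduced} if no chord of $\Fc$ is isolated in $G$.

\begin{prop}\label{basis}
Let $\Cc=\Fc$, and let $I\subset\Fc$ be non-crossing. Then $H^*(D_I,*)$ injects into $H^*(D_I^\circ,*)$. It is free over $H^*(\Q,*)$ on the $u_G$, where $G$ runs over the reduced gravity diagrams which do not cross $I$. For $I\subset I'$, restriction to $D_{I'}$ sends $u_G$ to $0$ if $G$ crosses $I'$, and to $u_G$ otherwise.
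\end{prop}
\begin{proof}
In a forbidden configuration, the vertices $b$ and $c$ differ from $1$ and $n$. So adding or removing an isolated chord of $\Fc$ does not affect the gravity condition. Moreover, in each cell of $I$ the vertices other than $1$ and $n$ form an interval. So a diagram which neither contains nor crosses a chord of $I$ is a gravity diagram if and only if it is one in each cell, for the induced order of the vertices.

For $I\subset\Cc'\subset\Fc$, let $D_I(\Cc')$ be the stratum taken in $Y_{\Cc'}$. We claim that its cohomology is the submodule of $H^*(D_I^\circ,*)$ with basis the $u_G$, where $G$ is a gravity diagram not crossing $I$ in which no chord of $\Cc'$ is isolated. We argue by induction on $|\Cc'\sm I|$. For $\Cc'=I$, this is the theorem of Alm and Petersen applied to the cells.

Let $e\in\Cc'\sm I$. If $e$ crosses $I$, removing it from $\Cc'$ changes nothing. Otherwise $D_{I\cup e}(\Cc')$ is a smooth divisor in $D_I(\Cc')$ with complement $D_I(\Cc'\sm e)$, and the claim is known for both. The residue of $u_G$ is $\pm u_{G\sm e}$ if $e$ is isolated in $G$, and is zero otherwise. By the first paragraph, the residue is surjective. Its kernel has the asserted basis, so the Gysin sequence proves the claim.

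If $G$ is reduced, then wherever some $u_c$ with $c\in G$ vanishes on $Y_\Fc$, another one equals $1$. So $\prod_{c\in G}L_c$ is equidimensional over $Y_\Fc$. Restricting this cycle gives the last assertion.
\end{proof}

\begin{lem}\label{nerve}
For a nonempty $S\subset\Fc$, the simplicial complex of non-crossing subsets of $S$ has contractible components.
\end{lem}
\begin{proof}
The chords $1k$ and $jn$ cross exactly when $j<k$. If $S$ contains chords of one kind only, the complex is a simplex. Otherwise take $1k\in S$ with $k$ minimal and $jn\in S$ with $j$ maximal. If $j<k$, the complex consists of two disjoint simplices. If $j\ge k$, it is the union of the stars of $1k$ and $jn$, which meet in the star of the edge joining them.
\end{proof}

\subsection{A combinatorial statement}
Let $Y=Y_\Cc$. For $O\subset\Cc$ put
\[
B_O=\bigcup_{c\in\Cc\sm O}D_c,\qquad\Phi(O)=\RG(Y,B_O,p).
\]
Then $\Phi$ is a covariant functor from subsets of $\Cc$ to complexes. For any such functor $\Psi$, let $\cro_O\Psi$ be the total cone of the cube $(\Psi(O'))_{O'\subset O}$, with $\Psi(O)$ unshifted. Let $\Psi^!(O)$ be the total fiber of the cube $(\Psi(I))_{I\subset\Cc\sm O}$, with $\Psi(\emptyset)$ unshifted. Both constructions are exact.

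Cancelling one element of $O$ at a time shows that $\cro_O\Psi^!$ is quasi-isomorphic to the total fiber of $(\Psi(O\cup I))_{I\subset\Cc\sm O}$. In particular,
\begin{equation}\label{cr}
\text{if $\Psi$ has cohomology in degrees $\ge a$, then so does $\cro_O\Psi^!$.}
\end{equation}

\begin{prop}\label{comb}
Let $\Cc$ be as in \textup{(a)}, \textup{(b)} or \textup{(c)}, and let $p\ge2$. Then $H^*(Y,p)\to H^*(X,p)$ is injective, and $H^0(\cro_O\tau_{\le p}\Phi)=0$ for all $O\subset\Cc$.
\end{prop}
\begin{proof}
Put $\Psi(I)=\RG(D_I,p)$. By Mayer--Vietoris, $\Phi\simeq\Psi^!$. By \eqref{range}, \eqref{inj1} and \eqref{cr}, $\cro_O\Phi$ has cohomology in degrees $\ge1$. For the second assertion it is therefore enough to show that $\cro_O\tau_{>p}\Phi$ has cohomology in degrees $\ge0$.

(a) Injectivity is part of Proposition \ref{basis}. For a diagram $G$, let $O_G$ be the set of chords of $\Fc$ which do not cross $G$. Let $\Q_G(I)$ be $\Q$ if $I$ is a non-crossing subset of $O_G$, and $0$ otherwise. By Proposition \ref{basis}, each functor $H^j\Psi$ is a direct sum of functors $\Q_G$, and it vanishes for $j>p$.

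The complex $\Q_G^!(O)$ is the augmented cochain complex of the non-crossing subsets of $O_G\sm O$. By Lemma \ref{nerve}, its cohomology lies in degrees $0$ and $1$. So $(\tau_{<p}\Psi)^!$ has cohomology in degrees $\le p$. It follows that $\tau_{>p}\Phi$ is a direct sum of functors $(\tau_{>0}\Q_G^!)[-p]$.

The group $H^0\Q_G^!(O)$ is $\Q$ if $O\supset O_G$, and $0$ otherwise. So $\cro_OH^0\Q_G^!$ has cohomology in degree $0$ only. By \eqref{cr}, $\cro_O\Q_G^!$ has cohomology in degrees $\ge0$. Hence $\cro_O\tau_{>0}\Q_G^!$ has cohomology in degrees $\ge-1$, and $\cro_O\tau_{>p}\Phi$ in degrees $\ge p-1$.

(b) Injectivity follows from \eqref{gysin} by induction. Let $B$ be a union of boundary divisors other than $D_c$. The retraction $\varpi_c$ splits $H^*(Y,B,p)\to H^*(D_c,B\cap D_c,p)$. So $H^*(Y,B\cup D_c,p)$ injects into $H^*(Y,B,p)$. By induction all these groups inject into $H^*(X,p)$, and \eqref{range} gives $\tau_{>p}\Phi\simeq0$.

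(c) For $n=4$ this is case (a). For $n=5$, the only chord outside $\Fc$ is $24$. Its divisor is principal and isomorphic to $\A^1$, so the residue along it is surjective. Injectivity then follows from (a), and $H^i(Y,p)=0$ for $i>p$.

Each $B_O$ is a union of affine lines meeting in rational points. So $\RG(B_O,p)$ is the tensor product of $\RG(\Q,p)$ with the cochains of a graph. It is acyclic for $p=2$, and has cohomology in degrees $\le2$ for $p\ge3$. Again $\tau_{>p}\Phi\simeq0$.
\end{proof}

\section{Construction of algebraic cycles}\label{sec:cons}
\subsection{Equidimensional cycles}\label{sec:equi}
Here we prove Proposition \ref{moving}. The use of doubles and Grassmannians is modeled on Levine's comparison of higher Chow groups with $K$-theory \cite{Le1}. The use of general polynomials of large degree to obtain equidimensionality goes back to Suslin \cite{Su}. Without equidimensionality, cycles empty over a divisor form the naive complex with modulus of Miyazaki \cite{Mi}.

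Let $C$ be the affine nodal curve obtained by gluing two copies of $\square$ along $\{0,\infty\}$.

\begin{lem}\label{split}
Let $V$ be smooth and $U\subset V\times C^m$ open. The map of spectra $K(U)\to KH(U)$ has a section, natural in $(V,U)$.
\end{lem}
\begin{proof}
For $m=0$ the map is an equivalence. For $m>0$, let $U_1,U_2$ be the parts of $U$ over the two components of the last factor, and put
\[
U_0=U_1\cap U_2,\qquad P=K(U_1)\times_{K(U_0)}K(U_2).
\]
By induction and Mayer--Vietoris for $KH$, the map $P\to KH(U)$ has a natural section. It remains to split $K(U)\to P$.

Let a hat denote the homotopy limit over the infinitesimal neighborhoods of $U_0$. Pro-cdh descent \cite[Theorem A]{KST}, applied to $U_1\sqcup U_2\to U$, gives
\[
K(U)=P\times_{\hat P}\hat K(U).
\]
The formal neighborhood $\{xy=0\}$ of a node retracts compatibly onto each branch and onto the origin. These retractions are the identity on underlying spaces, so they restrict to the neighborhoods of $U_0$ in $U$. They give $\hat K(U_i)=K(U_0)\oplus M_i$ and $\hat P=K(U_0)\oplus M_1\oplus M_2$. Pulling back the three summands along the three retractions defines a natural section of $\hat K(U)\to\hat P$, hence of $K(U)\to P$.
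\end{proof}

Fix $(Y,B)$ as in Proposition \ref{moving}. For the sake of Remark \ref{qf} we allow an auxiliary integer $0\le r\le p$. Put $T_m=Y\times\A^r\times\square^m$, and define good subsets of $T_m$ using the bound $r+\dim F-p$ for the fibers over $Y$. Let $A\subset T_m$ be the union of the preimages of $B$ and of the proper faces of $\square^m$.

\begin{lem}\label{kill}
Let $m\ge p-r$, and let $W\subset T_m$ be good. Every class $\beta\in H^{2p}(T_m\sm W,A\sm W,p)$ vanishes after $W$ is replaced by a larger good subset.
\end{lem}
\begin{proof}
\emph{Doubling.} Let $S=Y\times\A^r\times C^m$, let $\pi:S\to T_m$ be the folding map, and put $U=\pi^{-1}(T_m\sm W)$. Let $A'\subset S$ be the reduced preimage of the union of $B$ and of the faces of dimension $<p-r$. It is closed in the affine scheme $S$. It is contained in $U$ because $W$ is good.

Let $U_i\subset U$ be the locus where the $i$-th coordinate lies in the second copy of $\square$. By excision,
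\[
\RG(T_m\sm W,A\sm W,p)\simeq\RG(U,A'\cup U_1\cup\dots\cup U_m,p).
\]
Folding gives commuting retractions $U\to U_i$ which preserve $A'$. So the right side is a direct summand of $\RG(U,A',p)$, naturally in $W$. We may thus regard $\beta$ as an element of $H^{2p}(U,A',p)\subset KH_0(U,A')_\Q$. After taking a multiple, it comes from $KH_0(U,A')$.

\emph{Passing to a vector bundle.} Locally, $A'$ is \'etale over a union of coordinate subspaces. Such unions are $K_0$-regular \cite{Vo2}. For affine varieties, $K_0$-regularity is Zariski local \cite{Vo1} and passes to \'etale extensions \cite{vdK}. So $A'$ is $K_0$-regular. Hence $K_0(A')=KH_0(A')$, and $K_1(A')\to KH_1(A')$ is surjective \cite[Proposition 1.5]{We}.

By Lemma \ref{split}, the image of $\beta$ in $KH_0(U)$ lifts to $K_0(U)$. Vector bundles on the quasi-affine scheme $U$ are globally generated. So the lift has the form $[\mathcal V]-[\mathcal O^N]$, with $\mathcal V$ of rank $N$. It vanishes in $K_0(A')$. After increasing $N$, we may assume that $N\ge p$ and that $\mathcal V$ has a trivialization $\theta$ on $A'$. The relative class of $(\mathcal V,\theta)$ differs from $\beta$ by the image of an element of $KH_1(A')$. Increasing $N$ again and changing $\theta$ by a matrix, we make it equal to $\beta$.

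Since $A'$ is closed in the affine scheme $S$, the basis $\theta$ lifts to sections $s_1,\dots,s_N$ of $\mathcal V$. Choose also finitely many sections $\sigma_j$ which vanish on $A'$ and generate $\mathcal V$ outside $A'$. Together they define a map of pairs $\phi:(U,A')\to(\Gr,*)$ to a Grassmannian, which classifies $(\mathcal V,\theta)$.

We have $\phi^*\ch_q=0$ for $0<q<p$ and $\phi^*\ch_p=\beta$. By Newton's formula, $\beta$ is a rational multiple of $\phi^*c_p$. The class $c_p$ is supported on a Schubert variety not containing $*$, whose preimage is the locus $W'$ where $s_1,\dots,s_{N-p+1}$ are dependent. So $\beta$ vanishes in $H^{2p}(U\sm W',A',p)$. It remains to choose the $s_i$ so that the closed set $W\cup\pi(W')$ is good.

\emph{Choosing the sections.} Put $\nu=\dim Y+1$. Take a finite-dimensional space of functions on $\A^r\times C^m$ which interpolates arbitrary values at any $\nu$ distinct geometric points. Replace $s_i$ by $s_i+\sum_jP_{ij}\sigma_j$, with the $P_{ij}$ in this space.

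Let $F$ be a face, and put $e=r+\dim F-p$. If $e<0$, the preimage of $F$ lies in $A'$ and does not meet $W'$. Suppose that $e\ge0$. Consider the tuples $(y,t_1,\dots,t_\nu)$ in which the $t_a$ are distinct points of $\A^r\times C^m$ over $F$ and $(y,t_a)\in U\sm A'$. They form a variety of dimension at most $\dim Y+\nu(e+p)$.

For each tuple, the values of the $s_i$ at the $\nu$ points can be prescribed arbitrarily. So the condition that all these points lie in $W'$ has codimension $\nu p$ in the space of the $P_{ij}$. For general $P_{ij}$, the tuples lying in $W'$ thus form a set of dimension at most $\dim Y+\nu e$, which is less than $\nu(e+1)$. Therefore no fiber of $W'$ over $Y$ has dimension $\ge e+1$ above $F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moving}]
We show that the alternating complex of good cycles in $T_\bullet$ computes $H^i(Y,B,p)$ for $i\le p+r$. The proposition is the case $r=0$.

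Let $\mathcal G$ be a contravariant functor from cubes, with face inclusions and symmetries, to complexes. Let $|\mathcal G|$ be the direct sum total complex of the alternating parts of the $\mathcal G(\square^m)[m]$. Let $\mathcal G_m^\partial$ be the total complex of
\[
\mathcal G(\square^m)\longrightarrow\bigoplus_{\operatorname{codim}F=1}\mathcal G(F)\longrightarrow\bigoplus_{\operatorname{codim}F=2}\mathcal G(F)\longrightarrow\cdots,
\]
with the first term unshifted. Summing over the faces and alternating gives a natural map $\mathcal G^\partial_m[m]\to|\mathcal G|$.

We apply this to the natural map between the functors
\[
\mathcal E(\square^m)=\varinjlim_{W\text{ good}}\RG(T_m,T_m\sm W,p),\qquad
\mathcal R(\square^m)=\RG(T_m,B\times\A^r\times\square^m,p).
\]
By purity, $\mathcal E(\square^m)$ has cohomology only in degree $2p$, where it is the group of good cycles. So $|\mathcal E|$ is naturally quasi-isomorphic to the cycle complex. By homotopy invariance, the maps $\RG(Y,B,p)\to|\mathcal R|$ and $\mathcal R^\partial_m[m]\to|\mathcal R|$ are quasi-isomorphisms.

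A good subset over a face extends to a good subset of $T_m$, by pull-back along the projection onto the face. By Mayer--Vietoris, the cone of $\mathcal E^\partial_m\to\mathcal R^\partial_m$ is therefore $\varinjlim_W\RG(T_m\sm W,A\sm W,p)$. For $m\ge p-r$, Lemma \ref{kill} shows that $\mathcal E^\partial_m\to\mathcal R^\partial_m$ is surjective on $H^{2p}$ and injective on $H^{2p+1}$.

Taking $m=2p-i$ shows that $H^i|\mathcal E|\to H^i|\mathcal R|$ is surjective. Now take $m=2p-i+1$. All faces of a closed alternating cycle vanish. Placing such a cycle on one facet of $\square^m$, and zero on the others, shows that $H^{2p+1}\mathcal E^\partial_m\to H^i|\mathcal E|$ is surjective. Its composite with $H^i|\mathcal E|\to H^i|\mathcal R|$ is injective. So the latter map is injective.
\end{proof}

\begin{rem}\label{qf}
Take $r=p$, $B=\emptyset$ and $Y$ a product of moduli spaces, and pass to invariants under the permutations of the factors of $\A^p$. We obtain a cdga which computes all the motivic cohomology of $Y$. It contains Levine's algebra of quasi-finite cycles, and it receives $\N_Y$ by $Z\mapsto Z\times\A^p$. Both maps are quasi-isomorphisms. So $\coL_Y$ is the Lie coalgebra whose comodules are identified in \cite{Le3} with mixed Tate motives over $Y$.
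\end{rem}

\subsection{Cycles over $M_{0,n}$ corresponding to multiple polylogarithms}
Let $\Cc$ be as in (a), (b) or (c), and put $Y=Y_\Cc$.

\begin{thm}\label{main}
There is a minimal family over $X=M_{0,n}$ with $\Lc(\log u_e)=L_e$ for every chord $e$, and with the following properties for $f$ of weight $\ge2$ and $c\in\Cc$.
\begin{enumerate}
\item The cycle $\Lc_f$ belongs to $\N^1_Y$, and \eqref{ED} holds in $\N_Y$.
\item If $\spe_cf=0$, then $\Lc_f$ has empty fiber at every point of $D_c$.
\item There is a minimal family $\Lc'$ over $D_c^\circ$ such that $\Lc_f|_{D_c^\circ}=\Lc'_{\spe_cf}$ for all such $f$.
\end{enumerate}
\end{thm}

The following lemma allows us to treat all divisors at once.

\begin{lem}\label{proj}
For $p\ge2$, there is a linear projector $\Pi$ of $\N^1_Y(p)$ with kernel $\partial\N^0_Y(p)$ which preserves $\N^1_{Y|D_c}(p)$ for every $c\in\Cc$.
\end{lem}
\begin{proof}
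The \emph{type} of an irreducible cycle is the set of $c\in\Cc$ such that the cycle has a point over $D_c$. The complex $\N_O=\N_{Y|B_O}(p)$ is spanned by the cycles whose type is contained in $O$. Let $\gr_O$ be its quotient by the cycles of smaller type. As a graded vector space, $\N_O=\bigoplus_{O'\subset O}\gr_{O'}$. So $\cro_O\N_\bullet$ is quasi-isomorphic to $\gr_O$. Propositions \ref{moving} and \ref{comb} give $H^0(\gr_O)=0$.

Choose a complement $S_O$ of the boundaries in $\gr^1_O$, and put $S=\bigoplus_OS_O$. Induction on $O$ gives
\[
\N^1_O=\partial\N^0_O+\bigoplus_{O'\subset O}S_{O'}.
\]
It is therefore enough to prove that $S$ contains no nonzero boundary; we then let $\Pi$ be the projection onto $S$.

Let $\partial h\in S$, and let $O$ be a type of largest cardinality occurring in $h$. The part of $\partial h$ of type $O$ lies in $S_O$, and it is the boundary in $\gr_O$ of the part $h_O$ of $h$. So it is zero. Since $H^0(\gr_O)=0$, subtracting a boundary from $h$ replaces $h_O$ by terms of strictly smaller type. This does not change $\partial h$, and after finitely many steps $h=0$.
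\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We construct $\Lc$ by induction on the weight, so that $\Lc_*$ is the inclusion, (1) holds, and $\Lc(K_c)\subset\J_c$ for all $c\in\Cc$. In weight $1$, send $\log u_e$ to $L_e$ and $\log q$ to the constant cycle given by $q$. If $e$ crosses $c$, then $L_e\in\J_c$, as required.

Let $p\ge2$, and suppose that $\Lc$ is defined in weights $<p$. For $f$ of weight $p$, put $R_f=\Lc(\delta f)$. This is a closed element of $\N^2_X(p)$.

\emph{Step 1: $R_f$ belongs to $\N_Y$.} Among the cycles attached to the basis in weight $1$, only the $L_c$ with $c\in\Cc$ lie outside $\N_Y$. If $p\ge3$, it follows that
\[
R_f\equiv\sum_{c\in\Cc}L_c\cdot\Lc(N_cf)\pmod{\N_Y}.
\]
By \eqref{NK} and the induction hypothesis, $\Lc(N_cf)\in\N_{Y|D_c}$. So \eqref{absorb} applies.

If $p=2$, then by \eqref{NK} the monomials of $R_f$ containing $L_c$, $c\in\Cc$, are of the form $L_cL_e$ with $e$ crossing $c$. The graph of $(u_c,u_e)$ in $Y\times\square^2$ has no point over $D_c\cup D_e$. So these monomials lie in $\N_Y$.

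\emph{Step 2: solving \eqref{ED} over $Y$.} By Lemma \ref{formal}(1), $\Lc$ has an extension $Z$ to weight $p$, with values in $\N_X$, for which $Z_*$ is the inclusion. Thus $R_f$ is a boundary over $X$. By Propositions \ref{moving} and \ref{comb}, $R_f=\partial Z'_f$ with $Z'_f\in\N_Y$. The difference $Z_f-Z'_f$ is closed, so by \eqref{range} it is cohomologous to a constant cycle. After adding boundaries to $Z$ on a basis, we may therefore assume that $Z_f\in\N_Y$ for all $f$ of weight $p$.

\emph{Step 3: one divisor.} Let $c\in\Cc$ and let $f\in K_c$ have weight $p$. As $K_c$ is a coideal, $R_f\in\N_{Y|D_c}$. So $Z_f$ is closed in $\N_Y/\N_{Y|D_c}$.

The morphism $Z$ takes its values in $\mathcal A_c$, and $\rho_cZ$ kills $K_c$ in weights $<p$. By Lemma \ref{formal}(2), the class of $Z_f|_{D_c^\circ}$ is $\spe_cf=0$. By \eqref{inj1}, the class of $Z_f|_{D_c}$ is zero as well. Since $p\ge2$, Proposition \ref{moving} and the five lemma show that restriction identifies $H^1(\N_Y/\N_{Y|D_c})(p)$ with $H^1(D_c,p)$. Hence
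\begin{equation}\label{onediv}
Z_f\in\N^1_{Y|D_c}(p)+\partial\N^0_Y(p).
\end{equation}

\emph{Step 4: all divisors.} Put $\Lc_f=\Pi Z_f$, with $\Pi$ as in Lemma \ref{proj}. This differs from $Z_f$ by a boundary. So \eqref{ED} holds and $\Lc_*$ is the inclusion. By \eqref{onediv}, $\Lc_f\in\N_{Y|D_c}$ whenever $f\in K_c$. This completes the induction, and proves (1) and (2).

Finally, $\rho_c\Lc$ followed by $\ell\mapsto0$ kills $\ker\spe_c=K_c+\Q\log u_c$. Since $\spe_c$ is surjective, this morphism factors through a minimal family over $D_c^\circ$. This proves (3).
\end{proof}

\subsection{Multiple zeta value cycles}
Let $n=4$, and denote the two divisors by $\varepsilon=0,1$. Let $\mathfrak g_X$ and $\mathfrak g_\Q$ be the pro-nilpotent Lie algebras dual to $\coL_X$ and $\coL_\Q$. By \cite[Corollary 6.6.2]{Le3}, the kernel $\mathfrak f$ of $\pi:\mathfrak g_X\to\mathfrak g_\Q$ is the Lie algebra of the motivic fundamental group of \cite{DG}. It is free on $X_0=\ord_0$ and $X_1=\ord_1$.

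The transpose $s_\varepsilon$ of $\spe_\varepsilon$ is a section of $\pi$ whose image commutes with $X_\varepsilon$. The map $\psi=s_1-s_0:\mathfrak g_\Q\to\mathfrak f$ vanishes in weight $1$. For a Lyndon word $W$, let $W^*$ be the coefficient of the Lyndon bracket $[W]$. Define $f^\varepsilon_W\in\coL_X$ and $\zeta_W\in\coL_\Q$ by
\[
f^\varepsilon_W(g)=W^*(g-s_\varepsilon\pi g),\qquad\zeta_W=W^*\circ\psi .
\]
Then $\spe_\varepsilon f^\varepsilon_W=0$ and $f^0_W-f^1_W=\zeta_W$. In particular $\spe_1f^0_W=\zeta_W$.

The tangential base point of \cite{DG} at $\varepsilon$ also gives a section of $\pi$. It commutes with $X_\varepsilon$, since the local monodromy is motivic. The centralizer of $X_\varepsilon$ in $\mathfrak f$ is $\Q X_\varepsilon$, so this section agrees with $s_\varepsilon$ in weights $\ge2$. Thus $\psi$ describes the action of $\mathfrak g_\Q$ on the canonical de Rham path from $0$ to $1$. Up to sign conventions, the coefficients of the words in $\psi$ are by definition the motivic multiple zeta values modulo products \cite{Br2}. The $\zeta_W$ are the coefficients of $\psi$ in the Lyndon basis, and they span the same space.

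\begin{coro}\label{mzv}
\begin{enumerate}
\item The cycles $\Lc^\varepsilon_W=\Lc(f^\varepsilon_W)$ satisfy all the conclusions of \cite[Theorem 5.8]{So1}.
\item If $\sum a_W\zeta_W=0$, where the words have length $\ge2$, then
\[
\sum a_W\Lc^0_W=\sum a_W\Lc^1_W,
\]
and this cycle has empty fibers at both $0$ and $1$.
\item For any cycles satisfying the conclusions of \cite[Theorem 5.8]{So1}, the class attached to $(W,\varepsilon)$ is $f^\varepsilon_W$. In particular, the fibers at $1$ of the explicit cycles of Soud\`eres with $\varepsilon=0$ represent the $\zeta_W$.
\end{enumerate}
\end{coro}
\begin{proof}
For $F\in\mathfrak f$, let $D_F$ be the derivation with $D_FX_0=0$ and $D_FX_1=[X_1,F]$. The Lie algebra $\mathcal T$ of \cite[\S4.2]{So1} consists of the pairs $(a,F)\in\mathfrak f\oplus\mathfrak f$. It is the semi-direct sum of $\mathfrak f$ with $\mathfrak f$ carrying Ihara's bracket $[F,G]+D_FG-D_GF$, where $F$ acts by $D_F$. Its dual $\mathcal T^\vee$ has the basis
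\[
T^0_W(a,F)=W^*(a),\qquad T^1_W(a,F)=W^*(a-F).
\]
A solution of the differential system of \cite{So1} is a morphism $\Lambda\mathcal T^\vee\to\N_X$ sending $T^\varepsilon_0$ and $T^\varepsilon_1$ to the graphs of $x$ and $1-x$.

For $\sigma\in\mathfrak g_\Q$ we have $[s_0\sigma,X_0]=0$ and $[s_0\sigma,X_1]=[X_1,\psi\sigma]$. So $s_0\sigma$ acts on $\mathfrak f$ by $D_{\psi\sigma}$. Since $s_0$ and $s_1$ are Lie morphisms, $\psi$ carries the bracket to Ihara's bracket. Hence $g\mapsto(g-s_0\pi g,\psi\pi g)$ is a Lie morphism $\mathfrak g_X\to\mathcal T$. Its transpose sends $T^\varepsilon_W$ to $f^\varepsilon_W$. Now (1) and (2) follow from Theorem \ref{main}.

For (3), let $Z:\Lambda\mathcal T^\vee\to\N_X$ be the given solution. The transpose of $Z_*$ sends $X_\varepsilon$ to $(X_\varepsilon,0)$. So $Z_*T^\varepsilon_W$ agrees with $f^\varepsilon_W$ on $\mathfrak f$. For fixed $\varepsilon$, the $T^\varepsilon_W$ span a coideal: it is the annihilator of the subalgebra of pairs $(\varepsilon F,F)$. The condition on the fiber at $\varepsilon$ shows that $\rho_\varepsilon Z$, followed by $\ell\mapsto0$, kills this coideal. So $Z_*T^\varepsilon_W$ vanishes on the image of $s_\varepsilon$, and is therefore equal to $f^\varepsilon_W$.
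\end{proof}

\section{Concluding remarks}\label{sec:end}
The proof of Theorem \ref{main} in cases (a) and (b) uses only that the base field has characteristic zero and that its motivic cohomology of positive weight lies in degree $1$. These cases therefore hold over every number field. For $n=5$, case (c) also uses the vanishing of $H^1(\Q,2)$.

The cycles depend on general sections of vector bundles and on the choice of the projector $\Pi$. We do not have parametrizations for them comparable to those of \cite{So1}.

Theorems \ref{main} and \ref{neg} settle the extension problem on $M^\delta_{0,n}$ for minimal families. The obstruction uses the five-term relations between the cycles, so it does not apply to families with several cycles for the same motivic element. We do not know whether, for $n\ge6$, such a redundant family can represent all multiple polylogarithms and extend to the whole of $M^\delta_{0,n}$.

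\end{document}
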